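\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Meandering hyperbolicity of actions on Roller boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

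\begin{document}
\maketitle

\begin{abstract}
Kapovich, Kim, and Lee conjectured that a group acting properly and cocompactly on a CAT(0) cube complex acts meandering-hyperbolically on the Roller boundary, for a suitable metric. In this paper, we prove this conjecture, together with its analogue for buildings of arbitrary type. We also show that these boundary actions are locally semi-rigid in the $C^0$ topology. For the latter result, properness can be replaced by finite generation of the stabilizers.
\end{abstract}

\section{Introduction}

A group acting on a space of nonpositive curvature also acts at infinity, and one may ask whether the dynamics at infinity survives a small perturbation. In negative curvature the answer is well understood. In the presence of flats it depends on the boundary that is used, and much less is known.

The classical result is due to Sullivan \cite{Sul}. He considered actions in which some group element expands near each point of an invariant compact set. Applying such elements repeatedly, one attaches to each point a family of rays in the group. Sullivan called the action hyperbolic if the rays attached to a point stay uniformly close to one another, and he showed that such actions are structurally stable. His main examples were the convex cocompact Kleinian groups.

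Kapovich, Kim, and Lee \cite{KKL} observed that the rays need not stay close. It is enough that they can be joined by a chain of auxiliary rays, each of which returns close to the next one infinitely often. They called this condition \emph{meandering hyperbolicity}, proved that it implies stability under Lipschitz perturbations, and verified it for uniform lattices in semisimple Lie groups acting on flag manifolds. As a source of further examples outside the class of word-hyperbolic groups, they proposed the following.

\begin{conjecture*}[{\cite[Conjecture 1.3]{KKL}}]
If a group acts properly discontinuously and cocompactly by automorphisms on a CAT(0) cube complex $X$, then its action on the Roller boundary $\partial_RX$ is meandering hyperbolic for a suitable metric on $\partial_RX$.
\end{conjecture*}

More recent work has concentrated on $C^0$ perturbations. Local semi-rigidity was proved by Mann--Manning--Weisman \cite{MMW} for boundaries of word-hyperbolic groups, by Connell--Islam--Nguyen--Spatzier \cite{CINS} for uniform lattices in semisimple Lie groups, and by Nguyen--Weisman \cite{NW} for the flag boundaries of uniform lattices in Euclidean buildings. Kim \cite{Kim} derived it from meandering hyperbolicity alone. The geometric input in these examples is a Morse lemma or the structure of a symmetric space, and neither is available for a general cube complex. To our knowledge, the conjecture has remained open.

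In this paper, we prove the conjecture. It can be read in two ways. One may regard $\partial_RX$ as a metric space in its own right, as in \cite{Kim}. One may also ask for an ambient geodesic space, which is a standing assumption in \cite{KKL}. Our main theorem covers both readings.

\begin{theorem}\label{thm:main}
Let $\Ga$ be an infinite group acting properly discontinuously and cocompactly by automorphisms on a CAT(0) cube complex $X$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There is a metric on $\partial_RX$, inducing its usual topology, for which the action of $\Ga$ is bi-Lipschitz and meandering hyperbolic.
\item The action on $\partial_RX$ extends to a bi-Lipschitz action on a compact geodesic space that is meandering hyperbolic at $\partial_RX$.
\end{enumerate}
If $\Ga$ is transitive on the vertices of $X$, then both actions are hyperbolic in the sense of Sullivan.
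\end{theorem}

The complex is not assumed to be essential or irreducible, and the group may have torsion. The proof of (i) applies equally to buildings. Here the Roller boundary is replaced by the \emph{combinatorial boundary}, that is, the horofunction boundary of the chamber graph; see Caprace--L\'ecureux \cite{CL}.

\begin{theorem}\label{thm:building}
Let $\Ga$ be an infinite group acting on a locally finite building of finite rank, with finite chamber stabilizers and finitely many orbits of chambers. Then the combinatorial boundary has a compatible metric for which the action is bi-Lipschitz and meandering hyperbolic. The action is hyperbolic if $\Ga$ is transitive on chambers.
\end{theorem}

For $C^0$ perturbations, we do not need the action to be proper.

\begin{theorem}\label{thm:stable}
Let $X$ be a locally finite CAT(0) cube complex or a locally finite building of finite rank. Suppose that $\Ga$ acts on $X$ with finitely many orbits of vertices, respectively chambers, and that their stabilizers are finitely generated. Let $\La$ be a nonempty closed invariant subset of the Roller boundary, respectively the combinatorial boundary. Then the action of $\Ga$ on $\La$ is locally semi-rigid in the $C^0$ topology.
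\end{theorem}

Our proofs are combinatorial. They use the normal cube paths of Niblo--Reeves \cite{NR} and their counterparts in Coxeter groups, which were introduced by Osajda--Przytycki \cite{OP} and extended to Garside shadows by Dos Santos \cite{DS}. The fellow-traveling of these paths is due to those authors, and the coding of the Roller boundary by normal cube paths appears in \cite{RE}. We use the paths to define an expanding metric. When there are several orbits of vertices, a ray in the group follows a normal path only up to an error at each step, and in a flat these errors can accumulate. We show that a ray which is allowed a larger error can always catch up with such a ray. Alternating between two targets then produces an interpolating ray of the kind required in \cite{KKL}. The proof of Theorem~\ref{thm:stable} uses the nested-domain method of \cite{Sul,MMW,Kim}.

\begin{corollary}\label{cor:examples}
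The following actions are meandering hyperbolic for a suitable metric, and locally semi-rigid in the $C^0$ topology:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item the action of a nontrivial finitely generated right-angled Artin group on the Roller boundary of the universal cover of its Salvetti complex;
\item the action of an infinite finitely generated Coxeter group on its combinatorial boundary;
\item the action of a uniform lattice in a finite product of locally finite infinite trees on the Roller boundary of the product.
\end{enumerate}
\end{corollary}

The last class contains the finitely presented simple groups of Burger--Mozes \cite{BM}.

The paper is organized as follows. Section~2 contains the definitions and isolates the property shared by cube complexes and buildings. In Section~3, we construct the metric and establish its contraction properties. In Section~4, we give a criterion for meandering hyperbolicity and deduce Theorems~\ref{thm:main}(i) and~\ref{thm:building}. Section~5 constructs the ambient geodesic space. Finally, in Section~6, we prove Theorem~\ref{thm:stable}.

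\section{Preliminaries}

In this section, we fix our conventions on expanding actions and on boundaries of graphs. We write $\N=\{0,1,2,\dots\}$, and $B(x,r)$ denotes an open ball.

\subsection{Expanding actions and meandering hyperbolicity}

We use the definitions of \cite{KKL}, in notation close to that of \cite{Kim}. Let a finitely generated group $\Ga$ act by homeomorphisms on a compact metric space $(M,d)$, and let $\La\subset M$ be closed and invariant.

Let $\lambda>1$. A homeomorphism $f$ is \emph{$\lambda$-expanding on $U\subset M$} if $d(fx,fy)\ge\lambda d(x,y)$ for all $x,y\in U$. It is \emph{$(\lambda,U;\delta)$-expanding} if, in addition, $B(fx,\lambda r)\subset f[B(x,r)]$ whenever $B(x,r)\subset U$ and $0<r\le\delta$.

\begin{definition}[Expanding datum]
An \emph{expanding datum} $\D$ at $\La$ consists of constants $\lambda>1$ and $\delta>0$ and a finite indexed family $(U_i,s_i)_{i\in I}$ such that
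\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item the $U_i$ are open subsets of $M$, possibly empty, and every ball $B(x,\delta)$ with $x\in\La$ lies in one of them;
\item the $s_i$, which need not be distinct, form a symmetric generating set $S$ of $\Ga$;
\item $s_i^{-1}$ is $(\lambda,U_i;\delta)$-expanding for every $i$.
\end{enumerate}
A datum $\D'$ is a \emph{refinement} of $\D$ if $I\subset I'$, $\delta\le\delta'$, $\lambda\ge\lambda'$, and $U_i\subset U_i'$ and $s_i=s_i'$ for $i\in I$.
\end{definition}

\begin{definition}[Codes and rays]
Let $x\in\La$ and $0<\eta\le\delta$. For a sequence $\alpha:\N\to I$, put $r_j=s_{\alpha(0)}\cdots s_{\alpha(j)}$. We call $\alpha$ a \emph{$(\D,\eta)$-code} for $x$, and $(r_j)$ a \emph{$(\D,\eta)$-ray} for $x$, if
\[
B(r_j^{-1}x,\eta)\subset U_{\alpha(j+1)}\qquad\text{for all }j\ge0.
\]
\end{definition}

Note that $\alpha(0)$ is arbitrary. For two rays, write $r\approx_Lr'$ if there are infinite sets $P,Q\subset\N$ such that $\{r_j:j\in P\}$ and $\{r'_j:j\in Q\}$ are at Hausdorff distance at most $L$ in the word metric.

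\begin{definition}[Meandering hyperbolicity]
The action is \emph{meandering hyperbolic at $\La$} if there are an expanding datum $\D$, a refinement $\D'$, and $L\ge0$ with the following property. For all $x\in\La$ and $\eta\in(0,\delta]$, any two $(\D,\eta)$-rays for $x$ are joined by a finite $\approx_L$-chain of $(\D',\eta)$-rays for $x$.

The action is \emph{hyperbolic at $\La$} if, for some $\D$, the Hausdorff distance between two $(\D,\delta)$-rays for the same point is uniformly bounded. When $\La=M$, we omit the words ``at $\La$''.
\end{definition}

\subsection{Horofunction boundaries}

Let $X$ be an infinite, connected, locally finite graph, identified with its vertex set. We write $|uv|$ for the path distance and put
\[
[u,x]=\{v:|uv|+|vx|=|ux|\}.
\]
Associate to $x\in X$ the function $b_x(u,v)=|ux|-|vx|$. The \emph{horofunction compactification} $\Xb$ is the closure of these functions under pointwise convergence. We denote by $b_z$ the function corresponding to $z\in\Xb$. It satisfies
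\[
b_z(u,w)=b_z(u,v)+b_z(v,w),\qquad |b_z(u,v)|\le|uv|.
\]
The space $\Xb$ is compact, metrizable, and totally disconnected. A vertex $x$ is isolated in $\Xb$, since no other vertex $z$ satisfies $b_z(u,x)=1$ for all neighbors $u$ of $x$. Hence $\partial X=\Xb\setminus X$ is compact.

For $z\in\Xb$, write $u\le_zv$ if $b_z(u,v)=|uv|$. If $z$ is a vertex, this means that $v\in[u,z]$. The two displayed properties of $b_z$ give
\begin{equation}\label{eq:order}
u\le_zv\le_zw\quad\Longleftrightarrow\quad u\le_zw\ \text{ and }\ v\in[u,w].
\end{equation}
In particular, $\le_z$ is a partial order.

\subsection{Cube complexes and buildings}

We identify a CAT(0) cube complex $X$ with its $1$-skeleton and use the following standard facts; see \cite{Sag,NR,Rol}. The distance $|uv|$ is the number of hyperplanes separating $u$ from $v$. Thus $v\in[u,x]$ if and only if every hyperplane separating $u$ from $v$ separates $u$ from $x$. The edges at $u$ whose hyperplanes separate $u$ from $x$ span a cube.

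Let $\mathcal H$ be the set of half-spaces, and let $h^*$ denote the complement of $h$. The \emph{Roller compactification} is the space of functions $z:\mathcal H\to\{\pm1\}$ such that
\begin{equation}\label{eq:roller}
z(h^*)=-z(h),\qquad\text{and}\qquad h\subsetneq a\ \Longrightarrow\ z(h)=-1\text{ or }z(a)=1.
\end{equation}
A vertex corresponds to the function equal to $1$ on the half-spaces containing it. The vertices are dense, and their complement is $\partial_RX$. The formula
\begin{equation}\label{eq:busemann}
b_z(u,v)=\sum_{h\,:\,v\in h,\ u\notin h}z(h)
\end{equation}
holds for vertices $z$ and defines a continuous injection on the Roller compactification. It therefore identifies $\partial_RX$ with $\partial X$.

We identify a building with its chamber graph. Automorphisms of a building are allowed to permute the types.

The next definition is modeled on greedy normal forms in Garside theory.

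\begin{definition}[Greedy structure]
A \emph{greedy structure} on $X$ is a set of ordered pairs of vertices, called \emph{simple pairs}, together with an integer $D\ge1$, such that the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep]
\item Pairs at distance at most $1$ are simple, and simple pairs are at distance at most $D$.
\item If $(u,w)$ is simple and $v\in[u,w]$, then $(v,w)$ is simple.
\item For all $u,x\in X$, the set $A_x(u)=\{v:(u,v)\text{ is simple and }u\le_xv\}$ has an element $p$ such that $A_x(u)\subset[u,p]$.
\item If $u,v$ are adjacent and $b_x(u,v)=0$, then they have a common neighbor $w$ with $b_x(u,w)=1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:greedy}
Locally finite CAT(0) cube complexes of finite dimension, and locally finite buildings of finite rank, have greedy structures that are invariant under all automorphisms.
\end{proposition}

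\begin{proof}
In a cube complex, call $(u,v)$ simple if $u$ and $v$ lie in a common cube. Conditions (G1) and (G2) are clear, and (G4) is vacuous because the graph is bipartite. For (G3), let $p$ be the corner opposite to $u$ in the cube spanned by the edges at $u$ whose hyperplanes separate $u$ from $x$. Then $p\in A_x(u)$. If $v\in A_x(u)$, every hyperplane separating $u$ from $v$ is dual to one of these edges, so $v\in[u,p]$.

Now let $X$ be a building of type $(W,\Sigma)$ with Weyl distance $\omega$. If $w=w'w''$ in $W$ and the lengths add, we call $w'$ a prefix and $w''$ a suffix of $w$. Every subset of $W$ that is bounded above in the prefix order has a least upper bound, called its join. A \emph{Garside shadow} is a subset of $W$ that contains $\Sigma$ and is closed under suffixes and under joins of bounded subsets. Every Coxeter system of finite rank has a finite Garside shadow \cite{DH}. The intersection $G$ of all Garside shadows is therefore a finite Garside shadow, and it is invariant under diagram automorphisms. Call $(u,v)$ simple if $\omega(u,v)\in G$.

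Recall from \cite[Chapter 5]{AB} that $|ux|$ is the length of $\omega(u,x)$ and that $v\mapsto\omega(u,v)$ is a bijection from $[u,x]$ to the set of prefixes of $\omega(u,x)$. Moreover, $\omega(u,x)=\omega(u,v)\omega(v,x)$ for $v\in[u,x]$. This gives (G1) and (G2). For (G3), let $g\in G$ be the join of the prefixes of $\omega(u,x)$ that lie in $G$, and let $p\in[u,x]$ satisfy $\omega(u,p)=g$. If $v\in A_x(u)$, then $\omega(u,v)$ is a prefix of $g$, so it equals $\omega(u,v')$ for some $v'\in[u,p]\subset[u,x]$. By injectivity, $v=v'$. For (G4), take for $w$ the projection of $x$ to the panel containing $u$ and $v$.
\end{proof}

\section{Uniform Contraction Along Greedy Paths}

Throughout this section, $X$ carries a greedy structure. We attach a path to each vertex and each point of $\Xb$, and we measure the distance between two points by the time at which their paths separate.

For $z\in\Xb$, define $A_z(u)$ as in (G3). This set depends on finitely many values of $b_z$, so it equals $A_x(u)$ for every vertex $x$ close to $z$. Hence there is a unique $p_z(u)\in A_z(u)$ with
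\[
A_z(u)\subset[u,p_z(u)],
\]
and $z\mapsto p_z(u)$ is locally constant. For the same reason, (G4) holds for all $z\in\Xb$, and $p_z(u)\ne u$ when $z\neq u$. We call the sequence $(p_z^j(u))_{j\ge0}$ the \emph{greedy path} from $u$ to $z$. It is increasing for $\le_z$.

\subsection{Comparison of greedy paths}

Call a pair $(u,v)$ \emph{$z$-linked} if $u\le_zv\le_zp_z(u)$. By \eqref{eq:order}, such a pair satisfies $|uv|\le D$. If $u,v$ are adjacent and $u\le_zv$, then $v\in A_z(u)$, so $(u,v)$ is $z$-linked.

\begin{lemma}\label{lem:linked}
If $(u,v)$ is $z$-linked, then so is $(p_z(u),p_z(v))$. Consequently,
\[
p_z^j(u)\le_zp_z^j(v)\le_zp_z^{j+1}(u)\qquad\text{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:order} and (G2), the pair $(v,p_z(u))$ is simple. Hence $p_z(u)\in A_z(v)$, which shows that $(v,p_z(u))$ is $z$-linked. Applying the same argument to this pair proves the lemma.
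\end{proof}

Join $u$ to $v$ by an edge whenever $(u,v)$ is $z$-linked, and let $e_z$ be the path metric of the resulting graph. By (G4), adjacent vertices of $X$ are at $e_z$-distance at most $2$. Together with Lemma~\ref{lem:linked}, this gives
\begin{equation}\label{eq:e}
D^{-1}|uv|\le e_z(u,v)\le2|uv|,\qquad e_z(p_z(u),p_z(v))\le e_z(u,v).
\end{equation}

The next lemma describes what can be read from an initial part of a greedy path.

\begin{lemma}\label{lem:local}
Let $z,z'\in\Xb$ and $u,w\in X$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $p_z^k(u)\le_zw$, then $p_z^j(u)=p_w^j(u)$ for $0\le j\le k$.
\item If $p_z(u)=p_{z'}(u)$, then $b_z(u,v)=b_{z'}(u,v)$ for every neighbor $v$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices by induction to treat $k=1$. By \eqref{eq:order}, we have $p_z(u)\in A_w(u)$ and $A_w(u)\subset A_z(u)\subset[u,p_z(u)]$. Thus $p_w(u)=p_z(u)$.

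For (ii), note that $b_z(u,v)=1$ if and only if $v\in[u,p_z(u)]$. Suppose that $b_z(u,v)\ne1$. Then $b_z(u,v)=0$ if and only if $v$ is adjacent to a neighbor $x$ of $u$ with $b_z(u,x)=1$. Indeed, one implication is (G4), and the other follows from $b_z(u,v)=1+b_z(x,v)\ge0$. Hence $p_z(u)$ determines $b_z(u,v)$.
\end{proof}

\subsection{The metric}

For $u\in X$ and $z,z'\in\Xb$, define
\[
N_u(z,z')=\sup\{k\ge0: p_z^j(u)=p_{z'}^j(u)\text{ for all }j\le k\},\qquad d_u=2^{-N_u}.
\]
Clearly $N_u(z,z'')\ge\min\{N_u(z,z'),N_u(z',z'')\}$. Moving the basepoint along a common greedy path rescales $d_u$ exactly:
\begin{equation}\label{eq:shift}
N_u(z,z')=k+N_v(z,z')\qquad\text{if } N_u(z,z')\ge k\text{ and }v=p_z^k(u).
\end{equation}
An arbitrary change of basepoint is controlled as follows.

\begin{proposition}[Change of basepoint]\label{prop:base}
For all $u,v\in X$, we have $N_v\ge N_u-|uv|$. Each $d_u$ is an ultrametric inducing the topology of $\Xb$, and every automorphism preserving the greedy structure is bi-Lipschitz for $d_u$.
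\end{proposition}

\begin{proof}
Fix $z,z'$, and omit them from the notation $N_u(z,z')$. Suppose first that $u,v$ are adjacent and that $u\le_zv$ and $u\le_{z'}v$. We claim that
\begin{equation}\label{eq:edge}
N_u-1\le N_v\le N_u.
\end{equation}
If $N_u\ge k\ge1$, put $w=p_z^k(u)=p_{z'}^k(u)$. By Lemma~\ref{lem:linked}, $p_z^{k-1}(v)\le_zw$ and $p_{z'}^{k-1}(v)\le_{z'}w$. By Lemma~\ref{lem:local}(i), the greedy paths from $v$ to $z$ and to $z'$ both agree with the greedy path to $w$ for $k-1$ steps. So $N_v\ge k-1$. If $N_v\ge k$, the same argument with $w=p_z^k(v)$ and $p_z^k(u)\le_zw$ gives $N_u\ge k$. This proves \eqref{eq:edge}.

Now let $u,v$ be any adjacent vertices. To prove that $N_v\ge N_u-1$, we may assume that $N_u\ge1$. By Lemma~\ref{lem:local}(ii), $b_z$ and $b_{z'}$ agree on the edges at $u$. If $b_z(u,v)=\pm1$, we apply \eqref{eq:edge}. If $b_z(u,v)=0$, let $w$ be given by (G4). Then both $b_z$ and $b_{z'}$ equal $1$ on $(u,w)$ and on $(v,w)$, so \eqref{eq:edge} gives $N_v\ge N_w\ge N_u-1$. The first assertion follows.

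If $N_u=\infty$, then $N_v=\infty$ for every $v$. Hence $b_z$ and $b_{z'}$ agree on all edges, and $z=z'$. So $d_u$ is an ultrametric. Its balls are open, because $z\mapsto p_z^j(u)$ is locally constant. As $\Xb$ is compact, $d_u$ induces its topology. The last assertion follows from $N_u(\ga z,\ga z')=N_{\ga^{-1}u}(z,z')$.
\end{proof}

\section{Meandering Hyperbolicity}

In this section, $\Ga$ acts on $X$ preserving a greedy structure, with finite vertex stabilizers and finitely many orbits of vertices. In particular, $\Ga$ is finitely generated. Fix a vertex $o$, and put
\[
R=\max_{u\in X}\min_{\ga\in\Ga}|u\,\ga o|,\qquad R'=(4R+1)D+R.
\]

\subsection{Interpolation of approximate paths}

Let $z\in\partial X$, $k\ge1$, and $c\ge0$. A finite or infinite sequence $(g_j)$ in $\Ga$ is a \emph{$(k,c)$-path to $z$} if its consecutive terms satisfy
\[
|\,g_{j+1}o\ \ p_z^k(g_jo)\,|\le c.
\]
The constant $R'$ is chosen for the following lemma. It is important that it does not depend on $k$.

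\begin{lemma}[Interpolation]\label{lem:chase}
Let $(r_j)_{j\ge0}$ and $(r_j')_{j\ge0}$ be $(k,R)$-paths to $z$. Then there is a $(k,R')$-path $(g_j)_{j\ge0}$ to $z$ such that $g_0=r_0$, and each of the equalities $g_j=r_j$ and $g_j=r_j'$ holds for infinitely many $j$.
\end{lemma}

\begin{proof}
It suffices to show that every finite $(k,R')$-path $g_0,\dots,g_i$ can be extended so that $g_j=r_j$ for some $j>i$. We then apply this statement to $r$ and to $r'$ in turn.

Put $E_j=e_z(g_jo,r_jo)$ whenever $g_j$ has been defined, and let $a=p_z^k(g_io)$. By \eqref{eq:e},
\[
e_z(a,r_{i+1}o)\le e_z(a,p_z^k(r_io))+2R\le E_i+2R.
\]
If $e_z(a,r_{i+1}o)\le4R+1$, then $|a\ r_{i+1}o|\le R'$, and we finish by setting $g_{i+1}=r_{i+1}$.

Otherwise, let $a'$ be the vertex at $e_z$-distance $4R+1$ from $a$ on an $e_z$-geodesic from $a$ to $r_{i+1}o$. Choose $g_{i+1}$ with $|a'\ g_{i+1}o|\le R$. Then $|a\ g_{i+1}o|\le R'$, and
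\[
E_{i+1}\le2R+(E_i+2R)-(4R+1)=E_i-1.
\]
Since the $E_j$ are nonnegative, repeating this step leads to the first case.
\end{proof}

\subsection{Construction of the expanding data}

For $z\in\partial X$, let
\[
S_{k,c}(z)=\{s\in\Ga: |\,so\ \ p_z^k(o)\,|\le c\}.
\]
This set is locally constant in $z$ and is nonempty if $c\ge R$. It is contained in the finite set of elements that move $o$ by at most $kD+c$. The following criterion will be applied to two different spaces.

\begin{proposition}[Criterion for meandering hyperbolicity]\label{prop:criterion}
Let $\Ga$ act by homeomorphisms on a compact metric space $(M,d)$ that contains $\La=\partial X$ as an equivariantly embedded subspace. Suppose that there is $k\ge1$ such that, for all $z\in\La$ and $s\in S_{k,R'}(z)$, the element $s^{-1}$ is $2$-expanding on some neighborhood of $z$ in $M$. Then the action is meandering hyperbolic at $\La$, with $L=0$. If $R=0$, it is hyperbolic at $\La$.
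\end{proposition}

\begin{proof}
Let $S$ be a finite symmetric generating set containing all the sets $S_{k,R'}(z)$. By compactness and local constancy, there is $\varepsilon>0$ such that $s^{-1}$ is $2$-expanding on $B(z,2\varepsilon)$ whenever $z\in\La$ and $s\in S_{k,R'}(z)$.

Partition $\La$ into finitely many clopen sets $C$ of diameter less than $\varepsilon$ on which $p_z^k(o)$ is constant, and write $S_{k,c}(C)$ for the value of $S_{k,c}$ on $C$. Choose $\varepsilon'\in(0,\varepsilon)$ smaller than the distance between any two of these sets. Let $U_C$ be the open $\varepsilon'$-neighborhood of $C$ in $M$, so that $U_C\cap\La=C$. Finally, choose $\delta\in(0,\varepsilon')$ such that $d(y,y')<2\delta$ implies $d(sy,sy')<\varepsilon$ for all $s\in S$.

We check that $s^{-1}$ is $(2,U_C;\delta)$-expanding for $s\in S_{k,R'}(C)$. It is $2$-expanding on $U_C$, since $U_C\subset B(z,2\varepsilon)$ for every $z\in C$. Let $x\in U_C$, $0<r\le\delta$, and $y\in B(s^{-1}x,2r)$. Then $d(sy,x)<\varepsilon$, so $x$ and $sy$ both lie in $B(z,2\varepsilon)$ for some $z\in C$. Hence $d(sy,x)\le\frac12d(y,s^{-1}x)<r$, as required.

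Let $\D$ consist of the pairs $(U_C,s)$ with $s\in S_{k,R}(C)$ and the pairs $(\varnothing,s)$ with $s\in S$. Define $\D'$ in the same way, with $R'$ in place of $R$. With the constants $2$ and $\delta$, these are expanding data, and $\D'$ refines $\D$.

For $x\in\La$ and $0<\eta\le\delta$, we have $B(x,\eta)\subset U_C$ if and only if $x\in C$. Thus $(r_j)$ is a $(\D,\eta)$-ray for $z$ if and only if $r_0\in S$ and
\[
r_j^{-1}r_{j+1}\in S_{k,R}(r_j^{-1}z)\qquad\text{for all }j\ge0.
\]
Since $r_jp^k_{r_j^{-1}z}(o)=p_z^k(r_jo)$, the $(\D,\eta)$-rays for $z$ are exactly the $(k,R)$-paths to $z$ that start in $S$. Likewise, the $(\D',\eta)$-rays are the $(k,R')$-paths that start in $S$. For two $(\D,\eta)$-rays $r,r'$, Lemma~\ref{lem:chase} therefore provides a $(\D',\eta)$-ray $g$ with $r\approx_0g\approx_0r'$.

If $R=0$, then $r_jo=p_z^{jk}(r_0o)$ for every $(\D,\eta)$-ray. By \eqref{eq:e}, two such rays satisfy $|r_jo\ r_j'o|\le2D|r_0o\ r_0'o|$. Hence $r_j^{-1}r_j'$ lies in a fixed finite subset of $\Ga$, and the action is hyperbolic.
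\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:building}]
A cube complex with a proper cocompact action is locally finite and has finite dimension. So Proposition~\ref{prop:greedy} provides an invariant greedy structure in both cases. Take $M=\partial X$ with the metric $d_o$. The action is bi-Lipschitz by Proposition~\ref{prop:base}.

Put $k=R'+1$. Let $z\in\partial X$, $v=p_z^k(o)$, and $s\in S_{k,R'}(z)$. For $y,y'$ in the neighborhood $\{y:N_o(y,z)\ge k\}$ of $z$, Proposition~\ref{prop:base} and \eqref{eq:shift} give
\[
N_o(s^{-1}y,s^{-1}y')=N_{so}(y,y')\le N_v(y,y')+R'=N_o(y,y')-1.
\]
Thus $s^{-1}$ is $2$-expanding on this neighborhood, and Proposition~\ref{prop:criterion} applies. In the transitive case, $R=0$.
\end{proof}

\section{Extension to a Geodesic Space}

We keep the notation of Section~4 and assume that $X$ is a CAT(0) cube complex. The ambient space will be the Roller compactification with its cubes filled in, which is familiar from the theory of median spaces; see \cite{Fio}. The natural action on this space need not be expanding at $\partial_RX$. For example, a vertical translation of the square grid fixes a horizontal line at infinity pointwise. We correct this by composing the action with a commuting flow, run for a time given by a cocycle.

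\subsection{The ambient space}

Let $M$ be the set of functions $z:\mathcal H\to[-1,1]$ that satisfy \eqref{eq:roller}. It is compact in the product topology and contains $\Xb$.

A hyperplane $K$ \emph{separates} a vertex $u$ from a hyperplane $H$ if a side of $H$ is properly contained in the side of $K$ that does not contain $u$. These are exactly the hyperplanes crossed by a shortest path from $u$ to the carrier of $H$. Let $n_u(H)$ be their number. Then $|n_u(H)-n_v(H)|\le|uv|$. If $\Delta$ is the maximal degree of a vertex, at most $\Delta^{j+1}$ hyperplanes satisfy $n_u(H)=j$.

Fix $\mu=\max\{2\Delta,e^{2D}\}$, and define
\[
\varrho_u(z,z')=\sum_H\mu^{-n_u(H)}\,|z(h)-z'(h)|,
\]
where $h$ denotes either side of the hyperplane $H$. The weights are summable, so $\varrho_u$ is a metric inducing the topology of $M$. Moreover, $\varrho_v\ge\mu^{-|uv|}\varrho_u$.

\begin{lemma}\label{lem:geodesic}
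The space $(M,\varrho_o)$ is geodesic.
\end{lemma}

\begin{proof}
By Menger's theorem, a complete metric space is geodesic if any two distinct points have a third point metrically between them. Let $z\ne z'$, and choose $h\in\mathcal H$ and $t$ with $z(h)<t<z'(h)$. Let $H$ be the hyperplane of $h$. Define $y$ by
\begin{itemize}[nosep]
\item $y(h)=t$ and $y(h^*)=-t$;
\item $y(a)=-1$ and $y(a^*)=1$ if $a$ is properly contained in a side of $H$;
\item $y(a)=z(a)$ if the hyperplane of $a$ crosses $H$.
\end{itemize}
Suppose that $a\subsetneq a'$, $y(a)\ne-1$, and $y(a')\ne1$. Then $a$ is not properly contained in a side of $H$, and $a'$ does not properly contain one. It follows that neither $a$ nor $a'$ is comparable with a side of $H$. So both hyperplanes cross $H$, contradicting \eqref{eq:roller} for $z$. Hence $y\in M$.

If $a\subsetneq h$, then $z(a)=-1$, because $z(h)<1$. Similarly, $z'(a)=-1$ if $a\subsetneq h^*$. So each coordinate of $y$ lies between the corresponding coordinates of $z$ and $z'$. Thus $\varrho_o(z,y)+\varrho_o(y,z')=\varrho_o(z,z')$, and $y\ne z,z'$.
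\end{proof}

\subsection{The modified action}

Let $\xi$ be the odd function on $[-1,1]$ that vanishes on $[0,\frac12]$ and equals $-\min\{x-\frac12,1-x\}$ for $x\in[\frac12,1]$. Let $\psi_t$ be the flow of the vector field $\xi$. Since $\xi$ is $1$-Lipschitz, $\psi_t$ is $e^{|t|}$-bi-Lipschitz. It is odd and fixes $\pm1$. For $t\ge0$, it multiplies distances by exactly $e^t$ on the $\frac14e^{-t}$-neighborhood of each endpoint.

The formula $\Psi_tz=\psi_t\circ z$ defines a flow on $M$. This flow fixes $\Xb$ pointwise and commutes with the natural action $(\ga z)(h)=z(\ga^{-1}h)$.

Let $\chi(x)=\max\{-1,\min\{1,2x\}\}$. This function is odd and satisfies $\chi\circ\psi_t=\chi$. For $z\in M$, put
\[
\beta_z(u,v)=\sum_{h\,:\,v\in h,\ u\notin h}\chi(z(h)),
\]
and define
\[
\ga*z=\ga\,\Psi_{\beta_z(o,\ga^{-1}o)}\,z.
\]
By \eqref{eq:busemann}, $\beta_z=b_z$ for $z\in\Xb$.

\begin{lemma}\label{lem:action}
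The operation $*$ is an action of $\Ga$ on $(M,\varrho_o)$ by bi-Lipschitz homeomorphisms. It agrees with the natural action on $\Xb$.
\end{lemma}

\begin{proof}
Since $\chi$ is odd, $\beta_z(u,w)=\beta_z(u,v)+\beta_z(v,w)$. We also have $\beta_{\Psi_tz}=\beta_z$ and $\beta_{\ga z}(\ga u,\ga v)=\beta_z(u,v)$. Hence $\ga_1*(\ga_2*z)=\ga_1\ga_2\Psi_tz$ with
\[
t=\beta_z(o,\ga_2^{-1}o)+\beta_z(\ga_2^{-1}o,\ga_2^{-1}\ga_1^{-1}o)=\beta_z(o,(\ga_1\ga_2)^{-1}o).
\]
So $*$ is an action, and it is the natural one on $\Xb$.

For fixed $\ga$, the function $z\mapsto\beta_z(o,\ga^{-1}o)$ is bounded and Lipschitz. Since the weights are summable, $(t,z)\mapsto\Psi_tz$ is Lipschitz for bounded $t$. The natural action of $\ga$ is $\mu^{|o\,\ga o|}$-Lipschitz. Thus $z\mapsto\ga*z$ is Lipschitz for every $\ga$.
\end{proof}

The weights expand the coordinates of distant hyperplanes, while the flow expands the coordinates of nearby ones. The following proposition makes this precise.

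\begin{proposition}[Expansion in the ambient space]\label{prop:ambient}
Let $k$ be an integer with $\mu^{-R'}e^{k-R'}\ge2$. For all $z\in\partial_RX$ and $s\in S_{k,R'}(z)$, the map $y\mapsto s^{-1}*y$ is $2$-expanding on a neighborhood of $z$ in $(M,\varrho_o)$.
\end{proposition}

\begin{proof}
Put $v_j=p_z^j(o)$ and $t=b_z(o,so)$. Since $k\le b_z(o,v_k)\le kD$ and $|v_k\,so|\le R'$, we have
\[
0<k-R'\le t\le kD+R'.
\]
Let $\mathcal F$ be the finite set of hyperplanes dual to an edge at one of $v_0,\dots,v_{k-1}$. Let $U$ be the set of $y\in M$ such that $|y(h)-z(h)|<\frac14e^{-t}$ whenever the hyperplane of $h$ lies in $\mathcal F$ or separates $o$ from $so$. This is a neighborhood of $z$. For $y\in U$, we have $\beta_y(o,so)=t$, and so $s^{-1}*y=s^{-1}\Psi_ty$.

Fix $y,y'\in U$ and a hyperplane $H$ on whose sides $y$ and $y'$ differ.

\begin{claim*}
For $0\le j<k$, we have $n_{v_{j+1}}(H)\le n_{v_j}(H)$. The inequality is strict if $H\notin\mathcal F$.
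\end{claim*}

Let $K$ be a hyperplane separating $v_j$ from $v_{j+1}$, and let $a$ be its side containing $v_j$. Then $K\in\mathcal F$ and $z(a)=-1$, so $y(a),y'(a)<1$. If $K$ separated $v_{j+1}$ from $H$, some side $h$ of $H$ would satisfy $h\subsetneq a$. By \eqref{eq:roller}, this would force $y(h)=y'(h)=-1$, a contradiction. Hence every hyperplane that separates $v_{j+1}$ from $H$ has $v_j$ and $v_{j+1}$ on the same side, and so it separates $v_j$ from $H$. This proves the inequality.

If $H\notin\mathcal F$, some hyperplane $K$ dual to an edge at $v_j$ separates $v_j$ from $H$. This time let $a$ be the side of $K$ not containing $v_j$, and let $h\subsetneq a$ be a side of $H$. One of $y(h),y'(h)$ differs from $-1$, so one of $y(a),y'(a)$ equals $1$. As $K\in\mathcal F$, it follows that $z(a)=1$. The other endpoint of the edge therefore lies in $A_z(v_j)\subset[v_j,v_{j+1}]$, so $v_{j+1}\in a$. Thus $K$ does not separate $v_{j+1}$ from $H$, which proves the claim.

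\medskip
We now compare the term of $H$ in $\varrho_{v_k}(\Psi_ty,\Psi_ty')$ with its term in $\varrho_o(y,y')$. If $H\in\mathcal F$, the weight does not decrease, and the flow multiplies the difference of the coordinates by $e^t\ge e^{k-R'}$. If $H\notin\mathcal F$, the term is multiplied by at least
\[
\mu^ke^{-t}\ge e^{2kD-kD-R'}\ge e^{k-R'}.
\]
Summing over $H$, we obtain
\begin{align*}
\varrho_o(s^{-1}*y,s^{-1}*y')&=\varrho_{so}(\Psi_ty,\Psi_ty')\\
&\ge\mu^{-R'}\varrho_{v_k}(\Psi_ty,\Psi_ty')\ge\mu^{-R'}e^{k-R'}\varrho_o(y,y').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemmas~\ref{lem:geodesic} and~\ref{lem:action}, $*$ is a bi-Lipschitz action on a compact geodesic space, and it extends the action on $\partial_RX$. Proposition~\ref{prop:ambient} verifies the hypothesis of Proposition~\ref{prop:criterion}, which also covers the transitive case.
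\end{proof}

\section{Local $C^0$-semi-rigidity}

We finally turn to perturbations. Following \cite{Sul,MMW,Kim}, we obtain the semi-conjugacy from nested sequences of domains. The action need not be proper, so we index the domains by vertices of $X$ instead of group elements. Lemma~\ref{lem:linked} will show that the limit does not depend on the initial vertex.

\begin{definition}[Local $C^0$-semi-rigidity]
An action $\rho_0$ of a finitely generated group $\Ga$ on a compact metric space $\La$ is \emph{locally semi-rigid} in the $C^0$ topology if, for every $\varepsilon>0$, it has a neighborhood in $\Hom(\Ga,\Homeo(\La))$ in which every $\rho$ has the following property. There is a continuous surjection $\phi:\La\to\La$, within distance $\varepsilon$ of the identity, such that $\phi\circ\rho(\ga)=\rho_0(\ga)\circ\phi$ for all $\ga\in\Ga$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
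The graph $X$ has bounded degree, so Proposition~\ref{prop:greedy} provides an invariant greedy structure. The hypotheses imply that $\Ga$ is finitely generated. Let $V$ be a set of representatives for the orbits of vertices, and fix $o\in V$. Let $T\subset\Ga$ be a finite set that contains a symmetric generating set for the stabilizer of each $v\in V$, and such that $TV$ contains the closed $D$-neighborhood of $V$. Fix an integer $n\ge D+1$ with $2^{-n}<\varepsilon$.

For an action $\rho$ on $\La$, put $f_\ga=\ga\circ\rho(\ga)^{-1}$. We consider the neighborhood of the given action defined by
\[
N_v(f_gy,y)\ge n+D\qquad\text{for all }g\in T,\ v\in V,\ y\in\La,
\]
and we fix $\rho$ in it. The proof has four steps.

\medskip\noindent\textbf{Step 1. Passage from group elements to vertices.}

\medskip
Since $f_{\ga g}=\ga\circ f_g\circ\rho(\ga)^{-1}$, we have
\begin{equation}\label{eq:step}
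N_{\ga v}(f_{\ga g}y,f_\ga y)\ge n+D\qquad(\ga\in\Ga,\ g\in T,\ v\in V,\ y\in\La).
\end{equation}
For each vertex $u$, choose $\ga_u$ with $u\in\ga_uV$, taking $\ga_o=1$, and put $F_u=f_{\ga_u}$. If $u\in\ga V$, then $\ga_u^{-1}\ga$ fixes the representative of $u$ in $V$. Writing this element as a product of generators of the stabilizer, and using \eqref{eq:step} and the ultrametric inequality, we get
\begin{equation}\label{eq:vertex}
N_u(F_uy,f_\ga y)\ge n+D\qquad\text{whenever }u\in\ga V.
\end{equation}
If $|uw|\le D$, then $w\in\ga_ugV$ for some $g\in T$. We have $N_u(F_uy,f_{\ga_ug}y)\ge n+D$ by \eqref{eq:step}, and $N_w(f_{\ga_ug}y,F_wy)\ge n+D$ by \eqref{eq:vertex}. Proposition~\ref{prop:base} now gives
\begin{equation}\label{eq:close}
N_u(F_uy,F_wy)\ge n\qquad\text{whenever }|uw|\le D.
\end{equation}

\medskip\noindent\textbf{Step 2. Construction of the nested domains.}

\medskip
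Fix $y\in\La$. For each vertex $u$, put
\[
z_u=F_uy,\qquad q(u)=p_{z_u}(u),\qquad \Omega_u=\{z\in\La:N_u(z,z_u)\ge n\}.
\]
The sets $\Omega_u$ are compact and nonempty. We claim that $\Omega_w\subset\Omega_u$ for $w=q(u)$. Let $z\in\Omega_w$. By \eqref{eq:close}, with the roles of $u$ and $w$ exchanged, $N_w(z,z_u)\ge n$. Hence $N_u(z,z_u)\ge n-D\ge1$, and \eqref{eq:shift} improves this to
\[
N_u(z,z_u)=1+N_w(z,z_u)>n.
\]
This proves the claim, so $\bigcap_j\Omega_{q^j(u)}$ is nonempty. Every point $z$ of the intersection satisfies $p_z^j(u)=q^j(u)$ for all $j$. Since $d_u$ is a metric, the intersection is a single point, which we denote by $\zeta(u)$. Note that $\zeta(q(u))=\zeta(u)$.

\medskip\noindent\textbf{Step 3. Independence of the initial vertex.}

\medskip
Let $z=\zeta(u)$, and suppose first that $(u,w)$ is $z$-linked. Then $|uw|\le D$, so \eqref{eq:close} gives $N_u(z,z_w)\ge n$, and hence $N_w(z,z_w)\ge1$. Thus $(q(u),q(w))=(p_z(u),p_z(w))$. By Lemma~\ref{lem:linked}, this pair is again $z$-linked, and $z=\zeta(q(u))$. By induction, $q^j(w)=p_z^j(w)$ for all $j$. Therefore $\zeta(w)=z$.

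Now let $u,w$ be any adjacent vertices, and put $z=\zeta(u)$ and $z'=\zeta(w)$. By \eqref{eq:close} and Proposition~\ref{prop:base}, $N_u(z,z')\ge n-1\ge1$. So $b_z$ and $b_{z'}$ agree on the edges at $u$, by Lemma~\ref{lem:local}(ii). There are three cases.
\begin{itemize}[nosep]
\item If $b_z(u,w)=1$, then $(u,w)$ is $z$-linked.
\item If $b_z(u,w)=-1$, then $(w,u)$ is $z'$-linked.
\item If $b_z(u,w)=0$, then (G4) gives a common neighbor $x$ with $b_z(u,x)=1$. We then have $b_{z'}(w,x)=1$. So $(u,x)$ is $z$-linked and $(w,x)$ is $z'$-linked.
\end{itemize}
In each case, the previous paragraph shows that $z=z'$. Since $X$ is connected, $\zeta$ is constant. We denote its value by $\phi(y)$. It is the unique point of $\La$ such that
\begin{equation}\label{eq:phi}
N_u(\phi(y),F_uy)\ge n\qquad\text{for all }u\in X.
\end{equation}

\medskip\noindent\textbf{Step 4. The map $\phi$ is a semi-conjugacy.}

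\medskip
By \eqref{eq:phi}, the graph of $\phi$ is closed, so $\phi$ is continuous. Taking $u=o$ gives $d_o(\phi(y),y)\le2^{-n}<\varepsilon$.

Let $\ga\in\Ga$. We have $f_{\ga\ga_u}\circ\rho(\ga)=\ga\circ F_u$. Hence \eqref{eq:vertex} and \eqref{eq:phi} give
\[
N_{\ga u}(F_{\ga u}\rho(\ga)y,\ga F_uy)\ge n
\qquad\text{and}\qquad
N_{\ga u}(\ga\phi(y),\ga F_uy)\ge n
\]
for all $u$. By uniqueness in \eqref{eq:phi}, $\phi(\rho(\ga)y)=\ga\phi(y)$.

It remains to prove surjectivity. Given $z\in\La$, put $u_j=p_z^j(o)$ and $x_j=\phi(F_{u_j}^{-1}z)$. Then $N_{u_j}(x_j,z)\ge n$ by \eqref{eq:phi}. As in Step~2, if $N_{u_{i+1}}(x_j,z)\ge n$, then $N_{u_i}(x_j,z)\ge1$, and so $N_{u_i}(x_j,z)=1+N_{u_{i+1}}(x_j,z)$. Descending from $j$ to $0$, we obtain $N_o(x_j,z)\ge n+j$. Thus $z$ lies in the closure of the compact set $\phi(\La)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
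The groups in (i) and (iii) act properly and cocompactly on the indicated CAT(0) cube complexes. A Coxeter group acts simply transitively on the chambers of its Coxeter complex, which is a locally finite building. The corollary follows from Theorems~\ref{thm:main}, \ref{thm:building}, and~\ref{thm:stable}.
\end{proof}

\end{document}
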